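\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{\textbf{Pairwise noise tradeoffs for monotone feedback rings and bursty stochastic gene circuits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that when molecular components regulate one another in a ring, the noise of one component can fall below its unregulated level only if the noise of every other component rises above it. We prove this conjecture for rings of any length with monotone regulation and unit or geometric bursts. It follows from an exact inequality between the stationary Fano factors of any two components, valid at all copy numbers, and we show that the constant in this inequality is optimal. The proof couples two copies of the ring in which the two chosen components run backward in time. The inequality is then applied to gene circuits with promoter switching and is carried over to their piecewise-deterministic limits.
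\end{abstract}

\section{Introduction}
Feedback rings, in which each molecular species controls the production of the next, are among the basic circuits of gene regulation. Examples are a gene that represses itself through its mRNA and protein, the Goodwin oscillator \cite{goodwin}, and the repressilator \cite{elowitz}. Since copy numbers are small and proteins are made in bursts \cite{friedman,swain}, such circuits are noisy, and it is natural to ask how much of the noise the feedback can remove \cite{lestas}. The usual measure of noise is the Fano factor $F$, the ratio of the stationary variance to the stationary mean. An unregulated species with linear degradation and geometric bursts of mean size $b$ has $F=b$. The case $b=1$ is the Poisson level.

In 2019, Yan, Hilfinger, Vinnicombe, and Paulsson \cite{yan} proposed limits on noise suppression in networks where each production rate depends only on the other components. For a general network they conjectured that suppressing noise in some components increases it in \emph{at least one} other. For a ring they made the much stronger conjecture that suppressing noise in one component increases it in \emph{all} others. We call the latter statement the ring conjecture.

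The conjecture for general networks is now well understood. For unit births it was proved by Ripsman, Kell, and Hilfinger \cite{rkh}, with the analysis on the infinite state space supplied by Anderson \cite{anderson1}. For geometric bursts with means $b_k$ and lifetimes $\tau_k$, Anderson \cite{anderson2} proved
\begin{equation}\label{sum}
\sum_{k=1}^N\frac{1}{\tau_k}\Big(\frac{F_k}{b_k}-1\Big)\geq 0,
\end{equation}
and he gave a counterexample with nongeometric bursts. He also showed that no component is suppressed when the interactions are monotone and every cycle of the interaction graph has an even number of inhibitions \cite{anderson1,anderson2}. These results cover rings of length two and monotone rings with positive feedback. They do not decide the case of negative feedback with $N\geq3$, where \eqref{sum} leaves room for $N-1$ suppressed components.

In this paper we prove the ring conjecture for monotone regulation, a class that contains all activating and repressing Hill functions. We show that in a monotone ring the sum of \emph{any two} terms of \eqref{sum} is nonnegative. Only the two components being compared need linear degradation and geometric bursts. The others may have arbitrary burst laws, nonlinear degradation, or finitely many states. We also show that the inequality is optimal for every length of the ring and every position of the pair. The formulation in \cite{yan} allows arbitrary rate functions and burst laws. We claim nothing for nonmonotone rates, and the counterexample in \cite{anderson2}, which is a monotone ring, shows that the hypothesis on the bursts cannot simply be dropped.

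Our starting point is the coupling that Chen and Jia \cite{chenjia} used to prove exponential ergodicity of bursty networks. Two copies of the process receive the same burst at the smaller of their two rates, so that a burst can separate them only when their rates differ. In \cite{chenjia} this controls the distance between the copies. We use it to control the \emph{sign} of their difference, in a system where two components run backward in time and the others run forward. In a negative ring the sign changes after each turn, and a short order argument shows that this mixed system has at most one solution. Computing the expected number of solutions then gives a Feynman--Kac bound, from which the tradeoff follows. Three other ideas are borrowed. Tracking signs around a ring goes back to the deterministic theory of Mallet-Paret and Smith \cite{mps}. Comparison with a time-reversed reference process is in the spirit of Donsker and Varadhan \cite{dv} and of the information flow arguments in \cite{rkh,anderson1,anderson2}. To reverse geometric bursts we use the age-ordered families of a birth process with immigration, due to Donnelly and Tavar\'e \cite{dt,tavare}.

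Section 2 describes the model and Section 3 states the main theorems. Section 4 treats gene circuits with promoter switching. Section 5 combines our inequality with the limit theorem of \cite{chenjia} to obtain its counterpart for piecewise-deterministic Markov processes (PDMPs). The main theorems are proved in Sections 6 and 7.

\section{Model}
Let $\N=\{0,1,2,\ldots\}$ and $N\geq2$. Indices of components are read modulo $N$. A \emph{ring} is a continuous-time Markov chain $X=(X_1,\ldots,X_N)$ on $\N^N$ in which one component jumps at a time. When $X_k=x$ and $X_{k-1}=v$, component $k$ makes the transitions
\begin{equation}\label{rates}
\begin{aligned}
x&\to x+n &&\text{at rate } f_k(v)\mu_k(n),\quad n\geq1,\\
x&\to x+1 &&\text{at rate } u_k(x,v),\\
x&\to x-1 &&\text{at rate } d_k(x,v).
\end{aligned}
\end{equation}
Here $f_k,u_k,d_k$ are finite and nonnegative, $d_k(0,v)=0$, and the burst law $\mu_k$ is a probability distribution on $\{1,2,\ldots\}$. We write $\A$ for the generator of $X$.

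\begin{definition}
The ring is \emph{monotone} if for each $k$ there is a sign $s_k\in\{1,-1\}$ such that $s_kf_k(v)$, $s_ku_k(x,v)$, and $-s_kd_k(x,v)$ are nondecreasing in $v$ for every $x$. It is called \emph{positive} or \emph{negative} according to the sign of $s=s_1\cdots s_N$.
\end{definition}

No condition is imposed on the dependence of $u_k$ and $d_k$ on $x$.

\begin{definition}
Component $k$ is \emph{geometric} if, for some $\tau_k>0$ and $p_k\in[0,1)$,
\[
u_k=0,\qquad d_k(x,v)=x/\tau_k,\qquad \mu_k(n)=(1-p_k)p_k^{n-1}.
\]
Its mean burst size is $b_k=1/(1-p_k)$. We use the convention $0^0=1$, so that $p_k=0$ is the case of unit births.
\end{definition}

A ring whose components are all geometric is a network of the kind studied in \cite{yan,anderson2}. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The chain $X$ is stationary and nonexplosive, with one-time distribution $\pi$. Each geometric component under consideration satisfies
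\[
m_k:=\E X_k>0,\qquad \E X_k^2<\infty,\qquad \E[f_k(X_{k-1})(1+X_k)]<\infty.
\]
\end{assumption}

Irreducibility is not required. Let $F_k=\Var(X_k)/m_k$. For a geometric component, Assumption \ref{ass} makes the compensators of $X_k$ and $X_k^2$ integrable, so $\E[\A x_k]=\E[\A x_k^2]=0$. The burst size has second moment $b_k(2b_k-1)$, and the two identities become
\begin{equation}\label{moments}
\E f_k(X_{k-1})=\frac{m_k}{\tau_kb_k},\qquad
\frac{\Cov(f_k(X_{k-1}),X_k)}{m_k}=\frac1{\tau_k}\Big(\frac{F_k}{b_k}-1\Big).
\end{equation}
In particular $F_k=b_k$ when $f_k$ is constant. We say that component $k$ is \emph{suppressed} if $F_k<b_k$.

\begin{remark}\label{foster}
In examples we verify Assumption \ref{ass} with the Foster--Lyapunov criterion \cite{mt}. Suppose that on a closed set of states there is a function $W\geq0$ with finite sublevel sets and $\A W\leq K-cW$ for some $c,K>0$. Then on that set the chain is nonexplosive and has a stationary distribution, and every stationary distribution satisfies $\E W\leq K/c$.
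\end{remark}

\section{Results}
Our main theorem compares any two geometric components, however far apart they lie on the ring.

\begin{theorem}\label{main}
Let $i\neq j$ be geometric components of a monotone ring. Then
\begin{equation}\label{pair}
\frac1{\tau_i}\Big(\frac{F_i}{b_i}-1\Big)+\frac1{\tau_j}\Big(\frac{F_j}{b_j}-1\Big)\geq0.
\end{equation}
If the ring is positive, then each of the two terms is nonnegative.
\end{theorem}

\begin{proof}
See Section 6.
\end{proof}

For positive rings with linear degradation in all components, the last assertion is contained in \cite[Theorem 2]{anderson2}. The new case is that of negative rings. Rearranging \eqref{pair} gives the ring conjecture in a quantitative form.

\begin{corollary}\label{conj}
Suppose that a geometric component $i$ of a monotone ring is suppressed. Then every other geometric component $j$ satisfies
\[
\frac{F_j}{b_j}\geq1+\frac{\tau_j}{\tau_i}\Big(1-\frac{F_i}{b_i}\Big)>1.
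\]
In particular, at most one geometric component is suppressed.
\end{corollary}

When all components are geometric, averaging \eqref{pair} over all pairs recovers \eqref{sum}. Inequality \eqref{sum} says that the other components \emph{together} make up for the deficit of component $i$. Corollary \ref{conj} says that \emph{each} of them does, so that their total weighted excess is at least $N-1$ times its weighted deficit.

The next theorem shows that suppression does occur and that the factor $\tau_j/\tau_i$ cannot be increased.

\begin{theorem}\label{sharp}
Fix $N\geq2$, indices $i\neq j$, lifetimes $\tau_i,\tau_j>0$, and $\varepsilon>0$. There is a monotone ring of length $N$, with unit births and linear degradation in all components and with these two lifetimes, such that
\[
F_i<1,\qquad F_j<1+(1+\varepsilon)\frac{\tau_j}{\tau_i}(1-F_i).
\]
\end{theorem}

\begin{proof}
See Section 7.
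\end{proof}

\section{Applications in gene circuits with promoter switching}
Consider $L\geq1$ genes arranged in a cycle. Gene $l$ has a promoter state $G_l\in\{0,1\}$, an mRNA count $M_l$, and a protein count $P_l$. Its promoter turns on at rate $\alpha_l(P_{l-1})$ and off at rate $\beta_l(P_{l-1})$. For an activated gene, $\alpha_l$ is nondecreasing and $\beta_l$ is nonincreasing. For a repressed gene the roles are exchanged. Transcription occurs at rate $\kappa_{l,G_l}$, where $0<\kappa_{l,0}\leq\kappa_{l,1}$, and translation occurs at rate $\nu_lM_l$, where $\nu_l>0$. The two products are degraded linearly, with lifetimes $\tau_{M_l}$ and $\tau_{P_l}$. The case $L=1$ is an autoregulated gene, and three repressed genes form a repressilator.

\begin{theorem}\label{gene}
This circuit has a stationary distribution. Under any stationary distribution, \eqref{pair} holds with $b_i=b_j=1$ for any two of the $2L$ mRNAs and proteins. Hence at most one of them is sub-Poissonian.
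\end{theorem}

\begin{proof}
The chain $(G_1,M_1,P_1,\ldots,G_L,M_L,P_L)$ is a monotone ring of length $3L$, restricted to the closed set where all $G_l\leq1$. For a promoter we take $f=0$, $u(0,v)=\alpha_l(v)$, $d(1,v)=\beta_l(v)$, and all other values of $u$ and $d$ equal to zero. The mRNAs and proteins are geometric with unit births. Put
\[
H=1+\sum_l(2\nu_l\tau_{M_l}M_l+P_l).
\]
Then $\A H\leq K-cH$ for some $c,K>0$. The jumps of $H$ are bounded, and their total rate is at most a constant times $H$. Hence $W=H^2$ satisfies the condition of Remark \ref{foster}. All means are positive by \eqref{moments}, so Assumption \ref{ass} holds and Theorem \ref{main} applies.
\end{proof}

If the mRNAs are eliminated and protein $l$ is made in geometric bursts at rate $\kappa_{l,G_l}$, the same proof with $H=1+\sum_lP_l$ shows that at most one protein is suppressed.

\begin{corollary}
Suppose that $L\geq2$, that all genes have the same parameters, and that the switching rates are positive. Then no mRNA and no protein is sub-Poissonian.
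\end{corollary}

\begin{proof}
The chain is irreducible, so its stationary distribution is unique and is invariant under rotation of the genes. Apply \eqref{pair} to two mRNAs and to two proteins.
\end{proof}

\section{Applications in macroscopic models of bursty gene circuits}
When bursts are large, protein concentrations are commonly described by a PDMP $Y$ on $\R_+^N$ \cite{friedman,chenjia}. For a ring its generator is
\[
\mathcal{L}\varphi(y)=-\sum_{k=1}^N\frac{y_k}{\tau_k}\partial_k\varphi(y)
+\sum_{k=1}^Nc_k(y_{k-1})\int_0^\infty[\varphi(y+he_k)-\varphi(y)]\lambda_ke^{-\lambda_kh}dh,
\]
where $e_k$ is the $k$th unit vector and $\lambda_k>0$. Assume that each $c_k:\R_+\to\R_+$ is bounded, Lipschitz, and monotone. Gaillard and Herbach \cite{gh} proved that for bounded Lipschitz rates $Y$ has a unique stationary distribution with finite mean. If $c_k$ is a positive constant, then $Y_k$ is gamma distributed, and its variance divided by its mean equals $1/\lambda_k$.

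\begin{theorem}\label{pdmp}
Let $Y$ have this stationary distribution, and let $i\neq j$ satisfy $\E Y_i,\E Y_j>0$. Then
\[
\sum_{k\in\{i,j\}}\frac1{\tau_k}\Big(\frac{\lambda_k\Var(Y_k)}{\E Y_k}-1\Big)\geq0.
\]
\end{theorem}

\begin{proof}
For $V\geq1$, let $X^V$ be the monotone ring whose components are geometric with lifetimes $\tau_k$ and
\[
p_k=\frac{V}{V+\lambda_k},\qquad f_k(v)=p_kc_k(v/V),\qquad b_k=1+\frac{V}{\lambda_k}.
\]
Then $X^V/V$ is the generalized density-dependent Markov chain associated with $\mathcal L$ in \cite{chenjia}. By Theorem 3.5 of that paper, together with its Remark 2.1 and the proof of its Theorem 4.1, $X^V/V$ converges weakly to $Y$ in the Skorohod space whenever the initial distributions converge.

The rates $c_k$ are bounded, and the scaled burst sizes have third moments bounded in $V$. Therefore $W(x)=\sum_k(x_k/V)^3$ satisfies $\A W\leq K-cW$ with constants independent of $V$. By Remark \ref{foster} we may take each $X^V$ stationary, and then the laws $\pi_V$ of $X^V(0)/V$ have bounded third moments. Let $\pi'$ be a weak limit point of $\pi_V$ as $V\to\infty$. By the limit theorem, the PDMP started from $\pi'$ has law $\pi'$ at all times outside a countable set, and hence at all times by right continuity. Thus $\pi'$ is the stationary distribution of $Y$.

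It follows that $\pi_V$ converges to this distribution together with its first two moments. For $k\in\{i,j\}$ we obtain $F_k/b_k\to\lambda_k\Var(Y_k)/\E Y_k$. It remains to let $V\to\infty$ in \eqref{pair}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Throughout this section, $S$ is a set of geometric components such that
\begin{equation}\label{parity}
(-1)^{|S|}s=-1.
\end{equation}
We shall prove that the terms of \eqref{sum} indexed by $S$ have a nonnegative sum. The components in $S$ will be run backward in time. The time reversal of a chain with geometric bursts need not be stochastically monotone, so we first enlarge the state space of these components.

Fix $k\in S$, omit the index $k$, and put $a=m(1-p)>0$. Consider finite lists $c=(c_1,\ldots,c_r)$ of positive integers, including the empty list. The entries are called \emph{families}. Define
\[
|c|=c_1+\cdots+c_r,\qquad R_l=c_l+\cdots+c_r,\qquad \rho(c)=\prod_{l=1}^r\frac{ap^{c_l-1}}{R_l}.
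\]
Let $\mathcal C$ be the set of lists with $\rho(c)>0$. It contains all lists if $p>0$, and only the lists $(1,\ldots,1)$ if $p=0$. Up to normalization, $\rho$ is the law of age-ordered families from \cite{dt,tavare}; the facts we need are proved below.

For each value $v$ of the regulator, define \emph{backward rates} $\tilde q(c,c';v)$ on $\mathcal C$ by three kinds of moves:
\begin{itemize}
\item[(B1)] a family of size one is added at the right end at rate $a/\tau$;
\item[(B2)] for each $l$, the family $c_l$ grows by one at rate $pc_l/\tau$;
\item[(B3)] the leftmost family is removed at rate $f(v)|c|/m$.
\end{itemize}
Define \emph{forward rates} by
\begin{equation}\label{reversal}
\rho(c)\,q(c,c';v)=\rho(c')\,\tilde q(c',c;v).
\end{equation}
The total rates out of $c$ are denoted by $q(c;v)$ and $\tilde q(c;v)$.

\begin{lemma}\label{lift}
We have $Z:=\sum_{c\in\mathcal C}\rho(c)<\infty$. Under the forward rates, $|c|$ increases by $n\geq1$ at rate $f(v)\mu(n)$ and decreases by one at rate $|c|/\tau$, and there are no other jumps. Moreover,
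\begin{equation}\label{potential}
\tilde q(c;v)-q(c;v)=\Big(f(v)-\frac a\tau\Big)\Big(\frac{|c|}{m}-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(x)$ be the sum of $\rho(c)$ over $|c|=x$. Splitting off the leftmost family gives $xZ(x)=a\sum_{y<x}p^{x-1-y}Z(y)$. Hence $(x+1)Z(x+1)=(a+px)Z(x)$, and $Z<\infty$ by the ratio test.

The reversal of (B3) adds a family of size $n$ at the left end. By \eqref{reversal} its rate is
\[
\frac{ap^{n-1}}{n+|c|}\cdot\frac{f(v)(n+|c|)}{m}=f(v)\mu(n).
\]
The reversals of (B1) and (B2) decrease $|c|$ by one, and neither is possible from the empty list. Let $c$ be nonempty. Put $Q_0=1$, and $Q_l=\prod_{h\leq l}R_h/(R_h-1)$ whenever $R_l\geq2$. The reversal of (B2) decreases a family $c_l\geq2$ at rate $(c_l-1)Q_l/\tau$. The reversal of (B1) is possible when $c_r=1$, and it deletes that family at rate $Q_{r-1}/\tau$. In both cases the rightmost family contributes the rate $R_rQ_{r-1}/\tau$. For $l<r$ we have $R_lQ_{l-1}=(R_l-1)Q_l$, and so
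\[
(c_l-1)Q_l=R_lQ_{l-1}-R_{l+1}Q_l.
\]
The rates therefore telescope to $R_1/\tau=|c|/\tau$. Finally,
\[
q(c;v)=f(v)+\frac{|c|}{\tau},\qquad \tilde q(c;v)=\frac{a+p|c|}{\tau}+\frac{f(v)|c|}{m},
\]
and \eqref{potential} follows from $1-p=a/m$.
\end{proof}

We now restore the index $k$. For $k\notin S$, let $\mathcal C_k=\N$, write $|x|=x$, and let $q_k(x,x';v)$ be the rates \eqref{rates}, with total rate $q_k(x;v)$. Let $\hat X$ be the chain on $E=\prod_k\mathcal C_k$ whose $k$th component jumps with rates $q_k(\cdot,\cdot\,;|\hat X_{k-1}|)$. By Lemma \ref{lift}, the process $(|\hat X_1|,\ldots,|\hat X_N|)$ is a Markov chain with the rates of $X$, whatever the initial lists are. It jumps whenever $\hat X$ does.

Fix $T>0$. A \emph{path} is a right-continuous function $\omega:[0,T]\to E$ with finitely many jumps, all in $(0,T)$, each of which changes one component. Let $d\omega$ be counting measure on the sequence of visited states times Lebesgue measure on the ordered jump times. Writing $v_k(t)=|\omega_{k-1}(t)|$, define
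\begin{align*}
w_k(\omega)&=e^{-\int_0^Tq_k(\omega_k(t);v_k(t))dt}\prod_tq_k(\omega_k(t-),\omega_k(t);v_k(t)),\\
\tilde w_k(\omega)&=e^{-\int_0^T\tilde q_k(\omega_k(t);v_k(t))dt}\prod_t\tilde q_k(\omega_k(t),\omega_k(t-);v_k(t)),\qquad k\in S,
\end{align*}
where the products run over the jump times of $\omega_k$. For a given initial state from which there is no explosion, the law of $\hat X$ on $[0,T]$ has density $\prod_kw_k$ with respect to $d\omega$. For $z\in E$, let
\[
\Omega_z=\{\omega:\ \omega_k(0)=z_k\text{ for }k\notin S,\ \ \omega_k(T)=z_k\text{ for }k\in S\}.
\]

We next drive all paths by the same noise. Let $\Pi_1,\ldots,\Pi_N$ be independent marked Poisson processes on $(0,T)$, described below. Unless stated otherwise, each type of point carries a mark $(l,h)\in\N\times(0,\infty)$, and its intensity is counting measure in $l$ times Lebesgue measure in $h$ and in time. Almost surely no two points have the same time, and we work on this event.

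For $k\notin S$, a point of $\Pi_k$ at time $t$ transforms $x=\omega_k(t-)$ into $\omega_k(t)$. There are three types of points.
\begin{itemize}
\item A \emph{burst} point, for which $l$ has intensity $\mu_k$, sends $x$ to $x+l$ if $h\leq f_k(v_k(t))$.
\item An \emph{up} point sends $x$ to $x+1$ if $x=l$ and $h\leq u_k(x,v_k(t))$.
\item A \emph{down} point sends $x$ to $x-1$ if $x=l$ and $h\leq d_k(x,v_k(t))$.
\end{itemize}
The first rule is the burst coupling of \cite[Section 7]{chenjia}.

For $k\in S$, a point of $\Pi_k$ at time $t$ transforms $c=\omega_k(t)$ into $\omega_k(t-)$. Let $n_k(t)$ be the number of upward jumps of $|\omega_k|$ in $(t,T]$. Label the families of $\omega_k(t)$ from left to right by $n_k(t)+1,n_k(t)+2,\ldots$. Under the moves (B1)--(B3), read backward in time, each family keeps its label until it is removed. Again there are three types of points.
\begin{itemize}
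\item \emph{Arrival} points have no mark and occur at rate $a_k/\tau_k$. They always perform (B1).
\item A \emph{growth} point increases the family labeled $l$ by one if that family is present and its size $y$ satisfies $h\leq p_ky/\tau_k$.
\item A \emph{removal} point performs (B3) if the leftmost family has label $l$ and $h\leq f_k(v_k(t))|c|/m_k$.
\end{itemize}

A point whose condition fails leaves the state unchanged. We call a path $\omega$ a \emph{solution} if, for every $k$, the component $\omega_k$ jumps only at points of $\Pi_k$ and obeys the rule of every point of $\Pi_k$. Since some components run forward and others backward, a solution in $\Omega_z$ cannot be built by recursion in time, and it need not exist. We can nevertheless count solutions on average.

\begin{lemma}\label{count}
For every $z\in E$, the expected number of solutions in $\Omega_z$ equals
\begin{equation}\label{trace}
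\int_{\Omega_z}\prod_{k\notin S}w_k(\omega)\prod_{k\in S}\tilde w_k(\omega)\,d\omega.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Pi_1,\ldots,\Pi_N$ as one Poisson process $\Pi$, with $\sigma$-finite intensity $\Lambda$. The multivariate Mecke equation \cite[Section 4.2]{lp} states that for measurable $H\geq0$,
\[
\E\sum H\big(\xi_1,\ldots,\xi_J,\Pi\setminus\{\xi_1,\ldots,\xi_J\}\big)
=\int\E H(\xi_1,\ldots,\xi_J,\Pi)\,\Lambda(d\xi_1)\cdots\Lambda(d\xi_J),
\]
where the sum runs over $J$-tuples of distinct points of $\Pi$.

Fix a sequence of $J+1$ visited states compatible with $z$. This sequence also determines all labels. Solutions with this sequence are in bijection with the tuples of points $\xi_1,\ldots,\xi_J$, at times $t_1<\cdots<t_J$, that have the following two properties. First, each $\xi_l$ produces the $l$th prescribed jump. Second, no other point of $\Pi$ would change the state of the resulting path $\omega$.

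For given jump times, the marks that produce a prescribed jump of component $k$ have total intensity equal to the rate of that jump. This is the forward rate if $k\notin S$ and the backward rate if $k\in S$. The set of points excluded by the second property has $\Lambda$-measure
\[
\int_0^T\Big[\sum_{k\notin S}q_k(\omega_k(t);v_k(t))+\sum_{k\in S}\tilde q_k(\omega_k(t);v_k(t))\Big]dt.
\]
The probability that $\Pi$ avoids this set is the exponential of minus this integral. Thus the Mecke equation gives the part of \eqref{trace} that belongs to the fixed sequence. Summing over the countably many sequences completes the proof.
\end{proof}

To bound the number of solutions, we compare two of them. An \emph{excursion} of a step function $D$ on $[0,T]$ is a maximal interval on which $D>0$, or a maximal interval on which $D<0$. Its \emph{sign} is the sign of $D$ on it. Put
\[
\eta_k=s_k\ \text{ for }k\notin S,\qquad \eta_k=-s_k\ \text{ for }k\in S.
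\]

\begin{lemma}\label{parent}
Let $\omega,\omega'\in\Omega_z$ be solutions, and let $D_k=|\omega_k|-|\omega'_k|$. If $D_k\equiv0$, then $\omega_k=\omega'_k$. Every excursion of $D_k$ with sign $\sigma$ intersects an excursion of $D_{k-1}$ with sign $\eta_k\sigma$.
\end{lemma}

\begin{proof}
Primes denote quantities attached to $\omega'$. After exchanging the two solutions if necessary, it suffices to consider a positive excursion $I$ of $D_k$.

Suppose that $k\notin S$. The first assertion is then trivial. Since $D_k(0)=0$, the left endpoint $t$ of $I$ is positive, and $D_k(t-)\leq0<D_k(t)$. So $\Pi_k$ has a point at time $t$. Write $v=v_k(t)$ and $v'=v'_k(t)$. If the point is a burst point, it acts on $\omega$ and not on $\omega'$, whence $f_k(v)>f_k(v')$. Otherwise $D_k$ changes by one, so $\omega_k(t-)=\omega'_k(t-)=x$ for some $x$. Then either an up point acts on $\omega$ alone, so that $u_k(x,v)>u_k(x,v')$, or a down point acts on $\omega'$ alone, so that $d_k(x,v)<d_k(x,v')$. In all three cases monotonicity gives $s_k(v-v')>0$. Thus $\eta_kD_{k-1}(t)>0$, and $t\in I$.

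Suppose that $k\in S$. The two lists agree at time $T$. Going backward from $T$, an arrival point adds a family with the same label to both lists. A growth point has the same effect on a family that is present in both, and a removed family never returns. Induction over the finitely many jumps of the two paths shows that at every time $t$ the same labels have been introduced in both copies, and that a family present in both has the same size in both. Copy $\omega$ has lost exactly the first $n_k(t)$ labels, and copy $\omega'$ the first $n'_k(t)$. Since all families are nonempty,
\begin{equation}\label{fifo}
D_k(t)\text{ has the sign of }n'_k(t)-n_k(t),\qquad\text{and }\ \omega_k(t)=\omega'_k(t)\text{ if }n_k(t)=n'_k(t).
\end{equation}
This proves the first assertion.

As $D_k$ vanishes near $T$, the right endpoint $t$ of $I$ satisfies $t<T$ and $D_k(t)\leq0<D_k(t-)$. By \eqref{fifo},
\[
n_k(t)\leq n_k(t-)<n'_k(t-)\leq n'_k(t)+1\leq n_k(t)+1.
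\]
Hence $n_k(t)=n'_k(t)$, the two lists coincide at time $t$, and a removal point at time $t$ acts on $\omega'$ but not on $\omega$. This forces $f_k(v_k(t))<f_k(v'_k(t))$, so $\eta_kD_{k-1}(t)>0$. There is no point of $\Pi_{k-1}$ at time $t$, so $D_{k-1}$ is constant near $t$. Therefore $\eta_kD_{k-1}>0$ at the points of $I$ close to $t$.
\end{proof}

The ring structure and the parity condition \eqref{parity} are used in the next lemma.

\begin{lemma}\label{unique}
Almost surely, $\Omega_z$ contains at most one solution. Consequently, the integral \eqref{trace} is at most one.
\end{lemma}

\begin{proof}
Suppose that there are two different solutions, and let $\mathcal E_k$ be the set of excursions of $D_k$. It is a finite set of disjoint intervals, which we order from left to right. By Lemma \ref{parent}, some $\mathcal E_k$ is nonempty, and we can choose maps $\theta_k:\mathcal E_k\to\mathcal E_{k-1}$ such that $\theta_k(I)$ intersects $I$ and has $\eta_k$ times the sign of $I$. In particular, all $\mathcal E_k$ are nonempty.

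Each $\theta_k$ is nondecreasing. Indeed, if $I<I'$, pick $t\in I\cap\theta_k(I)$ and $t'\in I'\cap\theta_k(I')$. Then $t<t'$, so $\theta_k(I')$ cannot lie strictly to the left of $\theta_k(I)$.

Thus $\Theta=\theta_1\circ\theta_2\circ\cdots\circ\theta_N$ is a nondecreasing map of the finite, nonempty, totally ordered set $\mathcal E_N$ into itself. The iterates of the leftmost element form a nondecreasing sequence, so $\Theta$ has a fixed point. But $\Theta$ multiplies the sign of every excursion by $\eta_1\cdots\eta_N=(-1)^{|S|}s=-1$, which is a contradiction. The second assertion now follows from Lemma \ref{count}.
\end{proof}

It remains to express this bound in terms of the original chain. Let
\[
\Phi(x)=\sum_{k\in S}\Big(f_k(x_{k-1})-\frac{a_k}{\tau_k}\Big)\Big(\frac{x_k}{m_k}-1\Big),\qquad x\in\N^N.
\]

\begin{lemma}\label{fk}
For every $x$ with $\pi(x)>0$ and every $T>0$,
\[
\E_x\exp\Big(-\int_0^T\Phi(X(t))\,dt\Big)\leq\prod_{k\in S}\frac{Z_k\,x_k!}{a_k^{x_k}}.
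\]
\end{lemma}

\begin{proof}
For $y\in E$, write $\rho_S(y)=\prod_{k\in S}\rho_k(y_k)$ and $|y|=(|y_1|,\ldots,|y_N|)$. Apply \eqref{reversal} at each jump of a component in $S$. The ratios of the weights $\rho_k$ telescope, and \eqref{potential} accounts for the exponential factors. This gives
\[
\rho_S(\omega(0))\,e^{-\int_0^T\Phi(|\omega(t)|)dt}\prod_{k=1}^Nw_k(\omega)
=\rho_S(\omega(T))\prod_{k\notin S}w_k(\omega)\prod_{k\in S}\tilde w_k(\omega).
\]
Define $\hat x\in E$ by $\hat x_k=x_k$ for $k\notin S$, and by taking $\hat x_k$ to be the list of $x_k$ ones for $k\in S$. Then $\rho_S(\hat x)=\prod_{k\in S}a_k^{x_k}/x_k!$. Integrate the identity over the paths with $\omega(0)=\hat x$. The left side becomes
\[
\rho_S(\hat x)\,\E_x\exp\Big(-\int_0^T\Phi(X(t))\,dt\Big).
\]
Each of these paths belongs to exactly one $\Omega_z$ with $z_k=x_k$ for $k\notin S$, and for this $z$ we have $\rho_S(\omega(T))=\rho_S(z)$. By Lemma \ref{unique}, the right side is at most the sum of $\rho_S(z)$ over all such $z$, which is $\prod_{k\in S}Z_k$.
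\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Assumption \ref{ass}, $\Phi$ is $\pi$-integrable. Apply Jensen's inequality in Lemma \ref{fk} and average over $x$ with respect to $\pi$. By stationarity,
\[
T\,\E\Phi(X)\geq-\sum_{k\in S}\E\log\frac{Z_k\,X_k!}{a_k^{X_k}}.
\]
The right side does not depend on $T$, and it is finite because $\log n!\leq n^2$. Letting $T\to\infty$ gives $\E\Phi(X)\geq0$. By \eqref{moments}, $a_k/\tau_k=\E f_k(X_{k-1})$, and hence
\[
\sum_{k\in S}\frac1{\tau_k}\Big(\frac{F_k}{b_k}-1\Big)=\E\Phi(X)\geq0.
\]
For a negative ring, $S=\{i,j\}$ satisfies \eqref{parity}. For a positive ring, both $S=\{i\}$ and $S=\{j\}$ do.
\end{proof}

\begin{remark}
Theorem \ref{main} remains true in the presence of extrinsic noise. Let the rates also depend on an autonomous Markov chain with countable state space, while the signs $s_k$, the burst laws, and the lifetimes of the geometric components stay fixed. Treat this chain as an extra coordinate outside $S$, driven forward by its own Poisson process. Any two solutions then share its path, so the proofs above apply without further change.
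\end{remark}

\section{Proof of Theorem \ref{sharp}}
We construct rings with large copy numbers in which all components other than $i$ and $j$ are fast. Put $\gamma_i=1/\tau_i$ and $\gamma_j=1/\tau_j$. For $k\notin\{i,j\}$, put $\gamma_k=1/\tau_k=\Gamma$, where $\Gamma>0$ is a parameter. Given gains $|g_k|\leq1/2$ and an integer $V\geq1$, consider the ring with unit births, linear degradation, and
\[
f_k(v)=\gamma_k\max\{V+g_k(v-V),0\}.
\]
This ring is monotone.

\begin{lemma}\label{linear}
For fixed $\Gamma$ and fixed gains, there are stationary versions of these rings and a sequence $V\to\infty$ along which $F_k\to C_{kk}$ for all $k$. Here $C$ is a positive semidefinite matrix with entries bounded by $2$ in absolute value, and
\begin{equation}\label{lyap}
(\gamma_k+\gamma_l)C_{kl}=\gamma_kg_kC_{k-1,l}+\gamma_lg_lC_{k,l-1}+2\gamma_k\delta_{kl}.
\end{equation}
\end{lemma}

\begin{proof}
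In this proof $|\cdot|$ is the Euclidean norm, and $c,K$ are positive constants independent of $V$. Let $z_k=x_k-V$ and $h_k=\max\{g_kz_{k-1},-V\}$. Then
\[
\A z_k=\gamma_k(h_k-z_k),\qquad |h_k|\leq|z_{k-1}|/2,
\]
and the total jump rate is at most $K(V+|z|)$. For $U=\sum_kz_k^2/\gamma_k$ we obtain $\A U\leq-|z|^2+K(V+|z|)$. The jumps of $U$ are at most $K(1+|z|)$, so
\[
\A U^2\leq-2U|z|^2+K(1+|z|^2)(V+|z|)\leq-cU^2+KV^2.
\]
By Remark \ref{foster} there is a stationary version with $\E|z|^4\leq KV^2$.

The difference $r_k=h_k-g_kz_{k-1}$ vanishes unless $|z|\geq2V$, and so $0\leq r_k\leq|z|^3/V^2$. Hence $\E[r_k(1+|z|)]\leq K$. The identities $\E[\A z_k]=0$ read $\E z_k=g_k\E z_{k-1}+\E r_k$, which gives $|\E z_k|\leq K$. Thus Assumption \ref{ass} holds for large $V$, and the mean jump rate of component $k$ is $2\gamma_kV+O(1)$.

The matrices $(\E z_kz_l/V)_{k,l}$ are bounded in $V$. Let $C$ be their limit along a subsequence. Then $F_k\to C_{kk}$, and dividing $\E[\A(z_kz_l)]=0$ by $V$ yields \eqref{lyap}. The diagonal equations give
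\[
C_{kk}=1+g_kC_{k-1,k}\leq1+\tfrac12\max_lC_{ll}.
\]
Hence $\max_lC_{ll}\leq2$, and the bound on the other entries follows from positive semidefiniteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G_i=g_{j+1}\cdots g_i$ and $G_j=g_{i+1}\cdots g_j$ be the products of the gains along the two arcs of the ring, and let $\vartheta=1+\varepsilon/2$. Take $g_k=1/2$ for $k\notin\{i,j\}$. For sufficiently small $\delta>0$ we can choose $g_i,g_j\in[-1/2,1/2]$ so that
\[
\gamma_iG_i=-\delta,\qquad \gamma_jG_j=\vartheta\delta.
\]
Let $\Gamma\to\infty$ along a sequence for which the matrices of Lemma \ref{linear} converge, and denote the limit again by $C$. This step is not needed when $N=2$.

For $k\notin\{i,j\}$ and $l\in\{i,j\}$, dividing \eqref{lyap} by $\Gamma$ shows that the limit satisfies $C_{kl}=g_kC_{k-1,l}$. Iterating along each arc gives
\[
g_iC_{i-1,l}=G_iC_{jl},\qquad g_jC_{j-1,l}=G_jC_{il},\qquad l\in\{i,j\}.
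\]
The equations \eqref{lyap} with $k,l\in\{i,j\}$ therefore become
\[
\gamma_i(1-C_{ii})=\delta C_{ij},\qquad
\gamma_j(C_{jj}-1)=\vartheta\delta C_{ij},\qquad
(\gamma_i+\gamma_j)C_{ij}=\delta(\vartheta C_{ii}-C_{jj}).
\]
Eliminating $C_{ii}$ and $C_{jj}$, we find
\[
C_{ij}=\frac{\delta(\vartheta-1)}{\gamma_i+\gamma_j+\vartheta\delta^2(\tau_i+\tau_j)}>0.
\]
Thus $C_{ii}<1$ and
\[
\gamma_j(C_{jj}-1)=\vartheta\gamma_i(1-C_{ii})<(1+\varepsilon)\gamma_i(1-C_{ii}).
\]
Both inequalities are strict. They therefore hold with $F_i,F_j$ in place of $C_{ii},C_{jj}$ if we first choose $\Gamma$, and then $V$, sufficiently far along the respective sequences.
\end{proof}

\end{document}
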